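# Self-attention almost always selects leaders: Boolean limits and clustering at vertices in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geshkovski, Letrouit, Polyanskiy and Rigollet studied self-attention dynamics with value matrix $V=I$ and positive definite query–key matrix. They conjectured that, for almost every input, all rescaled tokens converge to vertices of a polytope. We prove this conjecture. In the same setting we prove that the attention matrix converges doubly exponentially fast to a Boolean matrix, which was known only in dimension one. Both results hold for every nonzero symmetric semidefinite query–key matrix, of either sign. For definite matrices we classify the generic trajectories. The proof combines Liouville's formula with a signed interface term resembling one in Fornasier and Sun's treatment of competing minimizers in consensus-based optimization.

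## 1. Introduction

Let $n\ge2$ and $d\ge1$. The self-attention dynamics of tokens $X=(x_1,\dots,x_n)\in(\mathbb R^d)^n$ is

$$
\dot x_i=\sum_{j=1}^nP_{ij}Vx_j,\qquad P_{ij}=\frac{e^{b(x_i,x_j)}}{\sum_ke^{b(x_i,x_k)}},\qquad b(x,y)=x^\top By, \tag{1}
$$

where $B=Q^\top K$ is the query–key matrix. The rescaled tokens are $z_i=e^{-tV}x_i$. When $V=\lambda I$ with $\lambda>0$, their convex hulls decrease to a polytope $\mathcal K$.

### Previous results

Geshkovski, Letrouit, Polyanskiy and Rigollet [1] proved the following.

* If $d=1$, $V>0$, $B>0$ and the initial tokens are distinct, then $P(t)$ converges to a low-rank matrix that is Boolean outside at most one row [1, Theorem 2.1].
* If $V=I$ and $B\succ0$, then each $z_i$ converges to $0$ or to a point of $\partial\mathcal K$ [1, Theorem 3.1].

On numerical evidence they put forward two stronger statements for almost every input [1, §§1.1, 2, 3]. One is that the first theorem extends to higher dimensions. The other is that the limits in the second theorem are *vertices* of $\mathcal K$. Exceptional inputs exist, so neither can hold for all data.

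Later results on vertices concern hardmax models, in which the softmax is replaced by an argmax.

* Alcalde, Fantuzzi and Zuazua [2] show that tokens converge to vertices or to projections of the origin onto faces.
* Alcalde, Geshkovski and Ruiz-Balet [3] obtain convergence to vertices, assuming that each vertex of the initial hull already attends only to itself and that no token starts on a cell boundary.

For (1) itself, Pham et al. [4] give conditions for monotonicity of distances and for collapse or divergence of tokens. To my knowledge, both almost-everywhere statements have remained open for $d\ge2$, even when $Q=K=V=I$.

### New results

A *leader map* is a map $\ell:[n]\to[n]$ with $\ell\circ\ell=\ell$. Its fixed points are *leaders*, and the other indices are *followers*.

**Theorem 1.** *Let $V=\lambda I$ with $\lambda>0$. Let $B\ne0$ be symmetric and positive or negative semidefinite. There is an open set $\Omega\subset(\mathbb R^d)^n$, with Lebesgue-null complement, such that each initial condition in $\Omega$ has a leader map $\ell$ and constants $c,C>0$ with the following properties.*

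1. *$|P_{ij}(t)-\mathbf 1_{j=\ell(i)}|\le C\exp(-ce^{\lambda t})$ for all $i,j$.*
2. *The rescaled leaders $z_a$ converge to distinct points $p_a$, which are exactly the vertices of $\mathcal K$. Every token satisfies $|z_i(t)-p_{\ell(i)}|\le Ce^{-\lambda t}$.*
3. *The rank of $\lim P(t)$ is the number of vertices of $\mathcal K$. It equals one if $B\preceq0$.*

To describe which limits occur, fix $\ell$ and define, for $Y\in(\mathbb R^d)^n$,

$$
(\Psi^\ell_tY)_i=\begin{cases}e^{\lambda t}y_i&\text{if $i$ is a leader},\\ e^{\lambda t}y_{\ell(i)}+y_i&\text{if $i$ is a follower}.\end{cases}
$$

Let $\mathcal A_\ell$ be the open set of $Y$ satisfying

$$
b(y_a,y_a-y_{a'})>0\ \text{ for all leaders }a\ne a',\qquad b(y_{\ell(i)},y_i)<0\ \text{ for all followers }i. \tag{2}
$$

Let $\Omega_\ell$ be the set of initial conditions for which $X(t)-\Psi_t^\ell Y\to0$ for some $Y\in\mathcal A_\ell$.

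**Theorem 2.** *Let $V=\lambda I$ with $\lambda>0$, and let $B$ be symmetric and positive or negative definite. The sets $\Omega_\ell$ are open and pairwise disjoint, and their union has null complement. The map $X(0)\mapsto Y$ is a $C^1$ diffeomorphism from $\Omega_\ell$ onto $\mathcal A_\ell$.*

If $B\succ0$ and $d\ge2$, every $\mathcal A_\ell$ is nonempty: take distinct $b$-unit vectors for the leaders and $y_i=-y_{\ell(i)}$ for the followers. Hence **every rank from $1$ to $n$ occurs on a nonempty open set of inputs**. So the Boolean conclusion of the one-dimensional theorem extends to higher dimensions, but its rank bound does not.

### Method

Fornasier and Sun [5] study particles attracted to a position-dependent consensus point

$$
v_\alpha(\rho,v)=\frac{\int w\,e^{-\alpha A(w,v)}\,d\rho(w)}{\int e^{-\alpha A(w,v)}\,d\rho(w)},
$$

a construction originating in [6]. Away from the interfaces where minimizers of $A(\cdot,v)$ compete, a quantitative Laplace principle identifies this point. On the interfaces, the Laplacian of a minimum of squared distances has a singular part with a favourable sign. They discard that part and use noise to keep mass off the interfaces.

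For $B=V=I$, equation (1) reads $\dot z_i=v_\alpha(\rho_t,z_i)-z_i$. Here $\rho_t$ is the empirical measure of the $z_i$, $A(w,v)=|v-w|^2-|w|^2$, and $\alpha=e^{2t}/2$. There is no noise, but a similar signed interface term appears in the divergence of the vector field, and it forces trajectories that remain near an interface to expand volume faster than any exponential. Only exponential volume is available, so those trajectories form a null set.

Consensus-based optimization has also informed the study of mean-field transformers at low temperature [7]. The use of volume to discard exceptional orbits, and the construction of solutions from data at infinity, are classical in scattering theory [8].

## 2. Preliminaries

Until the end of Section 5, assume $V=\lambda I$ and, unless stated otherwise, that $B$ is definite. After rescaling time and changing coordinates linearly, $\lambda=1$ and $b(x,y)=\pm\,x\cdot y$. Write

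$$
s_{ij}=b(x_i,x_j),\qquad m_i=\sum_jP_{ij}x_j,\qquad \sigma_i=\sum_jP_{ij}|x_j-m_i|^2,\qquad\sigma=\sum_i\sigma_i .
$$

The vector field $F=(m_1,\dots,m_n)$ is smooth and has linear growth. Its flow $\Phi_t$ is therefore a diffeomorphism for every real $t$.

Constants $c,C>0$ may depend on the trajectory and change from line to line. A function is *negligible* if it is $O(\exp(-ce^t))$. This property survives multiplication by $e^{Ct}$ and integration over $[t,\infty)$. We repeatedly use that a maximum of finitely many $C^1$ functions is locally Lipschitz, and that almost everywhere its derivative is that of a maximizing function.

We have $\dot z_i=\sum_jP_{ij}(z_j-z_i)$. Thus $\max_i u\cdot z_i$ is nonincreasing for each $u$, and the convex hulls of the $z_i$ are nested. In particular $z_i$ and $\dot z_i$ are bounded. The intersection $\mathcal K$ of the hulls is the convex hull of any subsequential limit configuration, so it is a polytope.

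**Laplace principle.** The sum $\sum_jP_{ij}s_{ij}$ equals $\log\sum_je^{s_{ij}}$ minus the entropy of row $i$. Hence

$$
0\le\max_js_{ij}-\sum_jP_{ij}s_{ij}\le\log n. \tag{3}
$$

**Distances.** For $\delta=x_i-x_j$,

$$
\pm\frac d{dt}|\delta|^2\ \ge\ \min(P_{ii},P_{jj})\,|\delta|^2\bigl(1-e^{-|\delta|^2/2}\bigr). \tag{4}
$$

This is a quantitative form of the monotonicity in [1, 4]. To prove it, note that the left side equals

$$
2\sum_k(P_{ik}-P_{jk})(s_{ik}-s_{jk})=2\sum_k\max(P_{ik},P_{jk})\,|A_k|\bigl(1-e^{-|A_k|}\bigr),
$$

where $A_k=\log(P_{ik}/P_{jk})$. Since $A_i-A_j=\pm|\delta|^2$, one of $|A_i|,|A_j|$ is at least $|\delta|^2/2$. Keeping that term gives (4).

**Divergence.** We have

$$
\operatorname{div}F=\pm\sigma+d\operatorname{tr}P+\sum_{i,j}P_{ii}P_{ij}\log\frac{P_{ii}}{P_{ij}} . \tag{5}
$$

Indeed, the derivative of $m_i$ with respect to $x_i$, in the direction $h$, is

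$$
\sum_jP_{ij}\,b(h,x_j-m_i)(x_j-m_i)+P_{ii}h+P_{ii}\,b(x_i,h)(x_i-m_i).
$$

Take the trace and use $b(x_i,x_i-m_i)=\sum_jP_{ij}(s_{ii}-s_{ij})$.

The quantity $\sigma_i$ is the Laplacian at $x_i$ of the smoothed maximum $v\mapsto\log\sum_je^{b(v,x_j)}$. It is the interface term described above.

**Lemma 3.** *Let $E_k\subset(\mathbb R^d)^n$, $k\in\mathbb N$, have finite positive volume. For almost every $X$ and all sufficiently large $k$,*

$$
\Phi_k(X)\in E_k\quad\Longrightarrow\quad\int_0^k\operatorname{div}F(\Phi_tX)\,dt\le\log\bigl(k^2\operatorname{vol}E_k\bigr).
$$

*Proof.* By Liouville's formula the integral is $\log\det D\Phi_k(X)$. By change of variables, the set on which the implication fails has volume at most $k^{-2}$. Apply the Borel–Cantelli lemma. ∎

## 3. The positive definite case

In this section $b(x,y)=x\cdot y$. The last sum in (5) is at least $\sum_iP_{ii}\log P_{ii}\ge-n$. Hence $\operatorname{div}F\ge\sigma-n$.

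For all large $k$, every trajectory lies at time $k$ in $E_k=\{\max_i|x_i|\le e^{2k}\}$. Lemma 3 therefore gives, for almost every initial condition,

$$
\int_0^T\sigma(t)\,dt=O(T). \tag{6}
$$

The rest of this section is deterministic.

### 3.1 Convergence of the rescaled tokens

The convergence statement in the next lemma is due to [1]. We include a proof to obtain the additional bounds.

**Lemma 4.** *Each $z_i$ has a limit $p_i$, and $p_i\cdot p_j\le|p_i|^2$ for all $i,j$. Moreover,*

$$
|x_i|^2\le e^{2t}|p_i|^2+\log n,\qquad z_i\cdot\dot z_i\to0,\qquad-\log P_{ii}=o(e^{2t}).
$$

*Proof.* Put $\gamma_i=\max_jz_i\cdot(z_j-z_i)\ge0$. By (3),

$$
\gamma_i-e^{-2t}\log n\le z_i\cdot\dot z_i\le\gamma_i .
$$

So the bounded function $|z_i|^2-e^{-2t}\log n$ has derivative at least $2\gamma_i$. Thus $\gamma_i$ is integrable. It is also Lipschitz, so $\gamma_i\to0$, and hence $z_i\cdot\dot z_i\to0$.

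Any limit point $p$ of $z_i$ now lies in $\mathcal K$ and satisfies $p\cdot w\le|p|^2$ for all $w\in\mathcal K$. It is therefore the point of least norm in the face $\{w\in\mathcal K:p\cdot w=|p|^2\}$, where $\mathcal K$ itself counts as a face. There are finitely many faces and the limit set is connected, so $z_i$ converges.

The bound on $|x_i|^2$ follows from the monotonicity of $|z_i|^2-e^{-2t}\log n$. Finally, $-\log P_{ii}\le\log n+e^{2t}\gamma_i$. ∎

A *cluster* is a nonempty set $I=\{i:p_i=p\}$. Call it *strict* if $p\cdot p_j<|p|^2$ for every $j\notin I$. A cluster that is not strict lies, in the limit, on an interface with another cluster.

### 3.2 A strict cluster has exactly one leader

**Proposition 5.** *Suppose the initial tokens are distinct, and let $I$ be a strict cluster with limit $p$. There is $a\in I$ such that $x_a-e^tp$ is negligible and $1-P_{ia}$ is negligible for all $i\in I$. For $i\in I\setminus\{a\}$, the vector $x_i-e^tp$ converges to some $y_i$ with $p\cdot y_i<0$.*

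*Proof.* For $i\in I$ and $j\notin I$, strictness shows that $P_{ij}\le e^{s_{ij}-s_{ii}}$ is negligible.

*Step 1: a dichotomy.* For $i\in I$ set

$$
h_i=e^{2t}|p|^2+\log n-|x_i|^2 .
$$

By Lemma 4, $h_i\ge0$. For $i,j\in I$,

$$
2e^{2t}|p|^2-2s_{ij}=h_i+h_j+|x_i-x_j|^2-2\log n .
$$

Consequently, for large $t$,

$$
\dot h_i=\sum_jP_{ij}\bigl(2e^{2t}|p|^2-2s_{ij}\bigr)\ge h_i-2\log n-1 .
$$

So either $h_i$ is bounded, or $h_i\ge ce^t$ for all large $t$. Let $L\subset I$ be the set of indices of the first kind.

The derivative of $M=\max_{i\in I}|z_i|^2$ is bounded above by a negligible function, and $M\to|p|^2$. Hence $|p|^2-M$ is bounded above by a negligible function. This gives $\min_{i\in I}h_i\le\log n+o(1)$, so $L\neq\emptyset$.

*Step 2: $L$ is a singleton.* For $i\in L$ and $j\in I$,

$$
s_{ij}-s_{ii}=\tfrac12\bigl(h_i-h_j-|x_i-x_j|^2\bigr).
$$

It follows that $P_{ii}\ge c$, that $P_{ij}$ is negligible for $j\notin L$, and that $P_{ij}\le Ce^{-|x_i-x_j|^2/2}$ for $j\in L$.

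Suppose $|L|\ge2$. By (4), all pairwise distances are nondecreasing, hence bounded away from zero. Applying (4) again gives $|x_i-x_j|^2\ge ce^{ct}$ for distinct $i,j\in L$. Therefore

$$
|\dot z_i|\le C(1-P_{ii})\le C\exp(-ce^{ct})\qquad(i\in L).
$$

Integrating over $[t,\infty)$ gives $x_i-e^tp\to0$ for every $i\in L$. This contradicts the growth of the distances.

Thus $L=\{a\}$. It follows that $1-P_{aa}$, $\dot z_a$ and $x_a-e^tp$ are negligible.

*Step 3: all other tokens of $I$ follow $a$.* Assume $I'=I\setminus\{a\}$ is nonempty. Put $\xi_j=x_j-e^tp$ and $u_j=-p\cdot\xi_j$. For $i\in I'$,

$$
2e^tu_i=h_i-\log n+|\xi_i|^2,
$$

so $u_i\ge c$ for large $t$. Also

$$
\dot\xi_i=\sum_jP_{ij}\xi_j=\sum_{j\in I'}P_{ij}\xi_j+e_i,
$$

with $e_i$ negligible. The ratios $\eta_i=\xi_i/u_i$ satisfy $p\cdot\eta_i=-1$ and

$$
\dot\eta_i=\sum_{j\in I'}P_{ij}\frac{u_j}{u_i}(\eta_j-\eta_i)+\frac{e_i+(p\cdot e_i)\eta_i}{u_i}.
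$$

At an index maximizing $|\eta_i|$, the sum has nonpositive inner product with $\eta_i$. Grönwall's inequality shows that $\max_{i\in I'}|\eta_i|$ is bounded.

Hence $z_i\cdot\eta_j\to-1$ for $i\in I$ and $j\in I'$. For large $t$ this yields

$$
s_{ij}-s_{ia}=e^tu_j\,(z_i\cdot\eta_j)-x_i\cdot\xi_a\le-ce^t .
$$

So $1-P_{ia}$ is negligible for all $i\in I$. Then $\dot\xi_i$ is negligible and $\xi_i$ has a limit $y_i$. For $i\in I'$ we have $p\cdot y_i=-\lim u_i<0$. ∎

### 3.3 The volume bound excludes interfaces

**Proposition 6.** *If the initial tokens are distinct and (6) holds, then every cluster is strict.*

*Proof.* Suppose not. Among the non-strict clusters, choose $I$ whose limit $p$ has the largest norm $r=|p|$. Let

$$
N=\{j\notin I:p\cdot p_j=r^2\}\ne\emptyset .
$$

For $j\in N$ we have $|p_j|^2=r^2+|p_j-p|^2>r^2$. So $N$ is a union of strict clusters. By Proposition 5, $\dot z_j\to0$ for all $j\in N$, and there is $a\in N$ such that $x_a-e^tv$ is negligible, where $v=p_a$.

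For $i\in I$, let $\varepsilon_i=\sum_{j\notin I}P_{ij}$.

*Step 1: we show that*

$$
\int_0^Te^{2t}\varepsilon_i\,dt=O(T)\qquad(i\in I). \tag{7}
$$

Fix $i\in I$ and put

$$
w=\sum_jP_{ij}(p_j-p),\qquad f=-\log(1-\varepsilon_i)=\log\sum_je^{s_{ij}}-\log\sum_{j\in I}e^{s_{ij}}\ \ge0 .
$$

We have $z_i+\dot z_i=p+w+o(1)$. We also have $z_i\cdot\dot z_j\to0$ for $j\in I\cup N$. For $j\in N$ this holds because $\dot z_j\to0$. For $j\in I$ it follows from Lemma 4 and $z_i-z_j\to0$. Therefore

$$
e^{-2t}\dot s_{ij}=(z_i+\dot z_i)\cdot z_j+z_i\cdot(z_j+\dot z_j)=2r^2+w\cdot p_j+\rho_{j},
$$

where $\rho_j=o(1)$ for $j\in I\cup N$. For the remaining $j$, the error $\rho_j$ is bounded and $P_{ij}$ is negligible.

Let $\widetilde P_{ij}=\mathbf 1_{j\in I}P_{ij}/(1-\varepsilon_i)$. Both $P_{i\cdot}$ and $\widetilde P_{i\cdot}$ are probability vectors, and

$$
\sum_j(P_{ij}-\widetilde P_{ij})p_j=w,\qquad\sum_j|P_{ij}-\widetilde P_{ij}|=2\varepsilon_i .
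$$

Hence

$$
\dot f=\sum_j(P_{ij}-\widetilde P_{ij})\dot s_{ij}=e^{2t}\bigl(|w|^2+o(1)\,\varepsilon_i\bigr)+o(1). \tag{8}
$$

Let $\Delta=\min_{j\notin I}|p_j-p|^2>0$. For large $t$ we have $|p_j-p_k|^2\le2|z_j-z_k|^2$ for all $j,k$. Thus

$$
\Delta\varepsilon_i\le\sum_jP_{ij}|p_j-p|^2=|w|^2+\tfrac12\sum_{j,k}P_{ij}P_{ik}|p_j-p_k|^2\le|w|^2+2e^{-2t}\sigma_i .
$$

Together with (8), this gives $\dot f\ge\frac\Delta2e^{2t}\varepsilon_i-2\sigma_i-1$ for large $t$. Integrating and using (6),

$$
\int_0^Te^{2t}\varepsilon_i\,dt\le C\bigl(1+T+f(T)\bigr). \tag{9}
$$

By Lemma 4, $f\le-\log P_{ii}=o(e^{2t})$. So (9) implies $\int_T^{T+1}\varepsilon_i\,dt\to0$. For large $T$ we can therefore choose $T'\in[T,T+1]$ with $\varepsilon_i(T')\le\frac12$, that is, $f(T')\le\log2$. Applying (9) at $T'$ proves (7).

*Step 2: choice of times.* Put

$$
\varepsilon=\sum_{i\in I}\varepsilon_i,\qquad G(T)=\int_0^Te^{2t}\varepsilon\,dt,\qquad R(t)=e^{2t}\int_t^\infty\varepsilon(s)\,ds .
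$$

By (7), $G(T)=O(T)$. Hence $R(T)\le\sum_{k\ge0}e^{-2k}G(T+k+1)=O(T)$. Since $\dot R=2R-e^{2t}\varepsilon$,

$$
2\int_0^TR\,dt=R(T)-R(0)+G(T)=O(T).
$$

So there is a sequence of times tending to infinity along which

$$
e^{2t}\varepsilon(t)+R(t)\le C. \tag{10}
$$

*Step 3: contradiction.* By Lemma 4, $s_{ij}\le e^{2t}r^2+\log n$ for $i,j\in I$. Since $a\notin I$,

$$
e^{s_{ia}}\le\frac{\varepsilon_i}{1-\varepsilon_i}\sum_{j\in I}e^{s_{ij}} .
$$

At large times satisfying (10), it follows that $s_{ia}\le e^{2t}r^2-2t+C$ for every $i\in I$. Now $s_{ia}=e^{2t}z_i\cdot v+o(1)$. So at these times $U=\max_{i\in I}z_i\cdot v$ satisfies

$$
r^2-U(t)\ge(2t-C)e^{-2t}.
$$

On the other hand, $\dot U\le C\varepsilon$ almost everywhere, because averaging within $I$ cannot increase this maximum. Also $U\to p\cdot v=r^2$. At the same times, therefore,

$$
r^2-U(t)\le Ce^{-2t}R(t)\le Ce^{-2t}.
$$

The two bounds are incompatible for large $t$. ∎

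Almost every initial condition has distinct tokens and satisfies (6). For such data, let $\ell$ send each index to the leader of its cluster, and put $y_a=p_a$ for leaders. Propositions 5 and 6 give (2) and $X(t)-\Psi_t^\ell Y\to0$. Thus **almost every initial condition lies in some $\Omega_\ell$**.

## 4. The negative definite case

Now $b(x,y)=-x\cdot y$. By (4), the distances $|x_i-x_j|$ are nonincreasing, so $\mathcal K$ is a single point $p$. Since $p$ belongs to the convex hull of the $z_i(t)$, the vectors $\xi_i=x_i-e^tp$ are bounded and have $0$ in their convex hull.

Put $\theta_i=e^tp\cdot\xi_i$ and $\theta_*=\min_i\theta_i\le0$. From

$$
s_{ij}=-e^tx_i\cdot p-\theta_j-\xi_i\cdot\xi_j \tag{11}
$$

we obtain

$$
c\,e^{-(\theta_j-\theta_*)}\le P_{ij}\le Ce^{-(\theta_j-\theta_*)} .
$$

Consequently

$$
\dot\theta_i=\theta_i+\sum_jP_{ij}\theta_j=\theta_i+\theta_*+O(1).
$$

For a suitable $C$, the function $e^{-2t}(\theta_*+C)$ is therefore nonincreasing. It tends to zero because $\theta_*=O(e^t)$. Hence $-C\le\theta_*\le0$.

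It follows that $\dot\theta_i=\theta_i+O(1)$, and so $\theta_i=\kappa_ie^t+O(1)$ with constants $\kappa_i\ge0$. The set $L=\{i:\kappa_i=0\}$ is nonempty. For every $i$, the entry $P_{ij}$ is negligible if $j\notin L$ and is at least $c$ if $j\in L$.

**Case $L=\{a\}$.** Then $\dot z_a$, $\xi_a$ and all $\dot\xi_i$ are negligible. For $i\ne a$ we get $\xi_i\to y_i$ with $b(p,y_i)=-\kappa_i<0$. So the initial condition lies in $\Omega_\ell$ for $\ell\equiv a$.

**Case $|L|\ge2$.** We show that this occurs only on a null set. By (4), $x_i-x_j\to0$ for $i,j\in L$, and hence $\sigma\to0$. Fix $a\in L$ and put $\pi_j=P_{aj}$. By (11), $P_{ij}=\pi_j+o(1)$ for $i,j\in L$. Thus $\operatorname{tr}P\to1$.

In the last sum of (5), terms with an index outside $L$ are negligible. The remaining terms add up to

$$
\sum_{i,j\in L}\pi_i\pi_j\log(\pi_i/\pi_j)+o(1)=o(1),
$$

by antisymmetry. Therefore $\operatorname{div}F\to d$ along the trajectory.

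For $i,j\in L$, the quantity $x_i\cdot(x_i-x_j)=\theta_i-\theta_j+O(1)$ is bounded. So for all large $k$, the point $\Phi_k(X)$ lies in

$$
E_k=\Bigl\{\max_i|x_i|\le ke^k,\ \ \max_{i,j}|x_i-x_j|\le k,\ \ \min_{i\ne j}|x_i\cdot(x_i-x_j)|\le k\Bigr\}.
$$

To estimate its volume, fix a pair $i\ne j$ satisfying the last condition, and fix $x_i$. The point $x_j$ lies in the intersection of a ball and a slab, of volume at most $Ck^d/(1+|x_i|)$. Every other token lies in a ball of radius $k$. Integrating over $x_i$ and summing over pairs gives

$$
\operatorname{vol}E_k\le Ck^Ce^{(d-1)k}.
$$

Since $\int_0^k\operatorname{div}F\,dt=dk+o(k)$, the initial condition belongs to the null set of Lemma 3.

Again, almost every initial condition lies in some $\Omega_\ell$.

## 5. Proofs of the theorems

**Proof of Theorem 2.** Sections 3 and 4 show that $\bigcup_\ell\Omega_\ell$ has null complement. Fix $\ell$, write $\Psi_t=\Psi_t^\ell$, and use the coordinates $Y(t)=\Psi_t^{-1}X(t)$. Explicitly,

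$$
y_a(t)=e^{-t}x_a(t)\ \text{ for leaders},\qquad y_i(t)=x_i(t)-x_{\ell(i)}(t)\ \text{ for followers}.
$$

If $X(t)-\Psi_tY^*\to0$, then $Y(t)\to Y^*$. So the map $S:X(0)\mapsto Y^*$ is well defined on $\Omega_\ell$.

In these coordinates (1) becomes $\dot Y=H(t,Y)$, with $H_a=e^{-t}(m_a-x_a)$ for leaders and $H_i=m_i-m_{\ell(i)}$ for followers. Let $Y$ range over a compact subset of $\mathcal A_\ell$. For $a=\ell(i)$ and $j\ne a$,

$$
s_{ij}-s_{ia}=\begin{cases}e^tb(y_a,y_j)+O(1)&\text{if }\ell(j)=a,\\ -e^{2t}b(y_a,y_a-y_{\ell(j)})+O(e^t)&\text{if }\ell(j)\neq a.\end{cases}
$$

By (2), these entries $P_{ij}$ are uniformly negligible. So are their derivatives, since $|D_YP_{ij}|\le Ce^{2t}P_{ij}$. We have

$$
m_i-x_{\ell(i)}=\sum_{j\ne\ell(i)}P_{ij}(x_j-x_{\ell(i)}),
$$

so both $H$ and $D_YH$ are uniformly negligible on the compact set.

In particular, for initial data in $\Omega_\ell$,

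$$
P_{ij}(t)-\mathbf 1_{j=\ell(i)}\ \text{ is negligible for all }i,j. \tag{12}
$$

Hence the sets $\Omega_\ell$ are disjoint.

Fix $Y^*\in\mathcal A_\ell$. Choose an open ball $D$ centred at $Y^*$ such that the closed concentric ball of twice the radius lies in $\mathcal A_\ell$. For large $T$, every solution starting in $D$ at time $T$ stays in the larger ball and converges, with negligible error, to a limit $W_T(Y(T))$. Such a solution corresponds to an initial condition in $\Omega_\ell$.

The variational equation has uniformly negligible coefficients. Therefore $W_T$ is $C^1$, and

$$
\|W_T-\mathrm{id}\|_{C^1(D)}\to0\qquad(T\to\infty).
$$

For all large $T$, the map $W_T$ is thus a diffeomorphism of $D$ onto an open set containing $Y^*$. This has three consequences.

* $S$ is onto, because it sends $\Phi_{-T}\Psi_TW_T^{-1}(Y^*)$ to $Y^*$.
* $S$ is injective, because two solutions with limit $Y^*$ both lie in $D$ at all large times $T$, and $W_T$ is injective.
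* A neighbourhood of $S^{-1}(Y^*)$ lies in $\Omega_\ell$, and on it $S=W_T\circ\Psi_T^{-1}\circ\Phi_T$.

So $\Omega_\ell$ is open and $S$ is a diffeomorphism. ∎

**Proof of Theorem 1.** Let $B$ be semidefinite, and normalize $\lambda=1$. The classes of the tokens in $\mathbb R^d/\ker B$ solve (1) with a definite form and the same matrix $P(t)$. Let $\Omega$ be the preimage of $\bigcup_\ell\Omega_\ell$ under the quotient map. It is open, and its complement is null by Fubini's theorem. Assertion 1 is (12).

By (12), $\dot z_a$ is negligible for each leader $a$, and $\frac d{dt}(x_i-x_{\ell(i)})$ is negligible for every $i$. Hence $z_a\to p_a$ and $z_i-p_{\ell(i)}=O(e^{-t})$. In particular $\mathcal K$ is the convex hull of the $p_a$.

By (2), $b(p_a,p_a)>b(p_a,p_{a'})$ for distinct leaders. So the $p_a$ are distinct and each is a vertex of $\mathcal K$. This proves assertion 2.

The rank of $(\mathbf 1_{j=\ell(i)})_{i,j}$ is the number of leaders. Finally, two distinct leaders satisfy $b(p_a-p_{a'},p_a-p_{a'})>0$, which is impossible if $B\preceq0$. ∎

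## 6. Limits of the result

Reference [1] also studies *good triples*. For these, $V$ has a simple positive dominant eigenvalue whose eigenvector $\varphi$ satisfies $b(\varphi,\varphi)>0$. The Boolean conclusion cannot extend to all of them.

**Proposition 7.** *Let $n=d=2$ and consider the good triple given by*

$$
V=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}4&-3\\-3&2\end{pmatrix}.
$$

*On a nonempty open set of initial conditions, every entry of $P(t)$ tends to $\frac12$.*

*Proof.* Put $\bar x=(x_1+x_2)/2$ and $\delta=x_1-x_2$. Then $P_{i1}=(1+e^{-b(x_i,\delta)})^{-1}$, and

$$
\dot{\bar x}=V\bigl(\bar x+\tfrac12(P_{11}+P_{21}-1)\delta\bigr),\qquad\dot\delta=(P_{11}-P_{21})V\delta .
$$

On the line $\bar x=0$, $\delta\in\mathbb R(1,2)$, we have $b(\delta,\delta)=0$. So this line consists of equilibria at which all $P_{ij}=\frac12$.

At $\delta_*=(4,8)$ the linearization is block diagonal, with blocks

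$$
V\bigl(I+\tfrac14\delta_*\delta_*^\top B\bigr)\quad\text{and}\quad\tfrac12V\delta_*\delta_*^\top B .
$$

Since $b(\delta_*,V\delta_*)=-32$, the first block has trace $-5$ and determinant $2$. The second has eigenvalues $-16$ and $0$. Three eigenvalues therefore have negative real part, and the line of equilibria is a centre manifold. By the reduction principle [9, Chapter 1], every solution starting near $(0,\delta_*)$ converges to a point of this line. ∎

Theorem 1 settles the vertex conjecture in the setting where it was posed, $V=I$ and $B\succ0$, and it settles the Boolean-limit question in that setting. It does not treat general non-scalar $V$, or indefinite or nonsymmetric $B$. Nor does it estimate the typical number of leaders for a given distribution of inputs.

## References

1. B. Geshkovski, C. Letrouit, Y. Polyanskiy, P. Rigollet, *The emergence of clusters in self-attention dynamics*, NeurIPS 2023; arXiv:2305.05465.
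2. A. Alcalde, G. Fantuzzi, E. Zuazua, *Clustering in pure-attention hardmax transformers and its role in sentiment analysis*, SIAM J. Math. Data Sci. 7 (2025), 1367–1393.
3. A. Alcalde, B. Geshkovski, D. Ruiz-Balet, *Attention's forward pass and Frank–Wolfe*, arXiv:2508.09628.
4. D.-T. Pham et al., *Dynamical properties of tokens in self-attention and effects of positional encoding*, arXiv:2512.03058.
5. M. Fornasier, L. Sun, *A PDE framework of consensus-based optimization for objectives with multiple global minimizers*, arXiv:2403.06662.
6. L. Bungert, T. Roith, P. Wacker, *Polarized consensus-based dynamics for optimization and sampling*, Math. Program. 211 (2025), 125–155.
7. A. Alcalde, L. Bungert, K. Riedl, T. Roith, *Quantifying concentration phenomena of mean-field transformers in the low-temperature regime*, arXiv:2605.10931.
8. B. Simon, *Wave operators for classical particle scattering*, Comm. Math. Phys. 23 (1971), 37–48.
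9. J. Carr, *Applications of Centre Manifold Theory*, Springer, 1981.
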